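\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=(\arabic*),itemsep=1pt}

\title{Powers of Hamilton cycles below the P\'osa--Seymour threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $r\ge3$ there is an algorithm with the following property. Given an $n$-vertex graph in which all but at most $c$ vertices have degree at least $(1-1/r)n-c$, it decides in time $2^{O(c)}n^{O(1)}$ whether the graph contains the $(r-1)$th power of a Hamilton cycle. This was previously known for Hamilton cycles themselves. The main ingredient extends a theorem of Nash-Williams: if $\delta(G)\ge(1-1/r-\eps)n$, then the $(r-1)$th power of a Hamilton cycle is forced by $\delta(G)\ge(n+\alpha(G))/2+O(1)$ when $r=3$, and by $\delta(G)\ge(1-2/r)n+\alpha(G)+O(1)$ when $r\ge4$. These bounds are tight up to an additive constant for $r=3,4$, and asymptotically tight for all $r$.
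\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices with minimum degree $\delta(G)$ and independence number $\alpha(G)$. The \emph{$(r-1)$th power of a Hamilton cycle}, denoted $C_n^{r-1}$, is given by a cyclic ordering of $V(G)$ in which any $r$ consecutive vertices form a clique. Dirac's theorem \cite{Dirac} says that $\delta(G)\ge n/2$ forces a Hamilton cycle. P\'osa (for $r=3$) and Seymour conjectured that $\delta(G)\ge(1-1/r)n$ forces $C_n^{r-1}$. Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} proved this for large $n$.

Here we study graphs that narrowly fail this condition. For Hamilton cycles the basic structural result is the following.

\begin{theorem}[Nash-Williams \cite{NW}]\label{thm:NW}
Every $2$-connected graph $G$ on $n$ vertices with $\delta(G)\ge\max\{(n+2)/3,\alpha(G)\}$ is Hamiltonian.
\end{theorem}

H\"aggkvist \cite{Hag} used it to decide Hamiltonicity in time $n^{O(c)}$ when $\delta(G)\ge n/2-c$. Jansen, Kozma and Nederlof \cite{JKN} reduced the time to $2^{O(c)}n^{O(1)}$. Fomin, Golovach, Sagunov and Simonov \cite{FGSS} obtained the same bound when, in addition, $c$ vertices may have arbitrary degrees.

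Gan, Han and Hu \cite[Question 1]{GHH} asked in general how hard it is to decide a property when the minimum degree is $c$ below the value that guarantees it. They showed that the existence of a $K_r$-factor is fixed-parameter tractable in $c$. The answer is not always positive. Garbe and Mycroft \cite{GM} proved that deciding whether a $3$-uniform hypergraph has a tight Hamilton cycle is NP-hard already a constant below the codegree threshold. Note that the square of a Hamilton cycle is a tight Hamilton cycle in the hypergraph of triangles.

Our first result answers the question for the P\'osa--Seymour theorem. We are not aware of an earlier polynomial algorithm even for $r=3$ and general fixed $c$. Implicit constants may depend on $r$ throughout.

\begin{theorem}\label{thm:alg}
Fix $r\ge3$. Given an integer $c\ge1$ and an $n$-vertex graph $G$ in which all but at most $c$ vertices have degree at least $(1-1/r)n-c$, one can decide deterministically in time $2^{O(c)}n^{O(1)}$ whether $G$ contains $C_n^{r-1}$.
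\end{theorem}

In particular, the decision problem is polynomial for $c=O(\log n)$. (We do not address the construction of the cycle.) Our second result is an analogue of Theorem~\ref{thm:NW}.

\begin{theorem}\label{thm:main}
For every $r\ge3$ there are $\eps>0$ and $C$ such that an $n$-vertex graph $G$ with $\delta(G)\ge(1-1/r-\eps)n$ contains $C_n^{r-1}$ whenever
\[
\delta(G)\ge\begin{cases}(n+\alpha(G))/2+C,&\text{if }r=3;\\ (1-2/r)n+\alpha(G)+C,&\text{if }r\ge4.\end{cases}
\]
\end{theorem}

So for $r\ge4$ and $c\le\eps n$, a graph with $\delta(G)\ge(1-1/r)n-c$ and no $C_n^{r-1}$ has an independent set of size at least $n/r-c-C$. The opposite regime, $\alpha(G)=o(n)$, was studied by Chen, Han, Tang and Yang \cite{CHTY}.

The limits of both theorems are described by the next proposition, which is proved in Section~\ref{sec:lb}.

\begin{proposition}\label{prop:lb}
Fix $r\ge3$.
\begin{enumerate}
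\item For each integer $2\le a\le n/r$ there is an $n$-vertex graph $G$ with no $C_n^{r-1}$, with $\alpha(G)=a$ and $\delta(G)\ge(n+(r-2)a)/2-2$.
\item If $r\mid n$, then for each integer $2\le c\le n/r$ there is an $n$-vertex graph $G$ with no $C_n^{r-1}$, with $\delta(G)=(1-1/r)n-c$ and $\alpha(G)\le n/r-c+O(\sqrt{c\log c})$.
\item Given a $p$-vertex graph $J$ and $q\ge1$, one can construct in time $(p+q)^{O(1)}$ a graph $G$ on $n=\Theta(p+q)$ vertices with $\delta(G)\ge(1-1/r)n-p/2$ that contains $C_n^{r-1}$ if and only if $J$ has a Hamilton path.
\end{enumerate}
\end{proposition}

By (1), Theorem~\ref{thm:main} is tight up to the value of $C$ for $r=3,4$. By (2), it is tight up to $O(\sqrt{n\log n})$ for larger $r$. By (3), the problem in Theorem~\ref{thm:alg} is NP-complete for $c=\lceil n^\theta\rceil$ with any fixed $\theta>0$. Moreover, a running time of $2^{o(c)}n^{O(1)}$ would give a subexponential algorithm for Hamilton paths in arbitrary graphs.

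For the upper bounds we need some definitions. A vertex \emph{misses} every vertex to which it is not adjacent, including itself. Thus no vertex misses more than $D(G):=n-\delta(G)$ vertices, and $\alpha(G)\le D(G)$. We write $\Gamma(S)$ for the common neighborhood of $S$, and $K_t(5)$ for the complete $t$-partite graph with parts of size $5$. A \emph{$t$-chain} is a sequence of distinct vertices in which any two at distance less than $t$ are adjacent. A \emph{$t$-clique} is a $t$-chain of order $t$. A chain \emph{from $X$ to $Y$} begins with $X$ and ends with $Y$.

\begin{definition}
A graph $H$ is \textbf{$(t,L)$-linked} if, for all disjoint $t$-cliques $X$ and $Y$, it contains
\begin{enumerate}
\item for each residue $\rho$, a $t$-chain from $X$ to $Y$ whose order is at most $L$ and congruent to $\rho$ modulo $t$; and
\item a $t$-chain from $X$ to $Y$ that covers $V(H)$.
\end{enumerate}
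\end{definition}

Every graph is $(1,2)$-linked.

\begin{definition}
A graph on $N$ vertices is \textbf{$(t,\gamma)$-extremal} if some set of at least $(1/t-\gamma)N$ vertices spans fewer than $\gamma N^2$ edges, or if $t=2$ and there are two disjoint sets, each of at least $(1/2-\gamma)N$ vertices, with fewer than $\gamma N^2$ edges between them.
\end{definition}

Graphs that are not extremal are handled in Section~\ref{sec:nonext}.

\begin{theorem}\label{thm:nonext}
For $t\ge2$ and $\gamma>0$ there are $\eps>0$, $L$ and $N_0$ such that every graph $H$ on $N\ge N_0$ vertices with $\delta(H)\ge(1-1/t-\eps)N$ is $(t,L)$-linked or $(t,\gamma)$-extremal.
\end{theorem}

In Section~\ref{sec:ext} we analyze the remaining graphs and prove the following statement. Theorem~\ref{thm:alg} is derived from it in Section~\ref{sec:alg}.

\begin{theorem}\label{thm:link}
For every $r\ge2$ there are $\eps>0$ and positive integers $C,L$ such that an $n$-vertex graph $G$ is $(r,L)$-linked provided that
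\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $D(G)\le(1/r+\eps)n$;
\item $D(G)+\alpha(G)\le2n/r-C$;
\item there is no set $W$ of at most $C$ vertices such that $V(G)\setminus W$ can be partitioned into $r-2$ independent sets and two nonempty sets with no edge between those two.
\end{enumerate}
\end{theorem}

The last two sets in (H3) have at most $D(G)$ vertices each. So (H3) follows from
\begin{equation}\label{eq:H3}
2D(G)+(r-2)\alpha(G)<n-C.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the constants of Theorem~\ref{thm:link}, where we may assume $\eps\le1/(2r^2)$ and $C\ge4r^2$. Write $D=D(G)$ and $\alpha=\alpha(G)$, and recall that $\alpha\le D$. For $r=3$ the hypothesis reads $2D+\alpha\le n-2C$. This gives \eqref{eq:H3}, and also (H2) because $D+\alpha\le\frac23(2D+\alpha)$. For $r\ge4$ the hypothesis is (H2). It gives $\alpha\le n/r$, so $2(D+\alpha)+(r-4)\alpha\le n-2C$ and \eqref{eq:H3} holds.

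Hence $G$ is $(r,L)$-linked. Any $r-1$ vertices have at least $n/(2r)\ge2r$ common neighbors, so there are $r$-cliques $X,Y$ such that $YX$ is an $r$-chain. A spanning chain from $X$ to $Y$ closes up to $C_n^{r-1}$.
\end{proof}

Several of our methods are standard. Theorem~\ref{thm:nonext} uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, and Farkas' lemma in the manner of Keevash and Mycroft \cite{KM}. Splitting off sparse sets, and shrinking oversized ones by using the edges inside them, is familiar from \cite{KSS,KO,HMZ}. In the tiling arguments of \cite{KO,HMZ} those edges form disjoint stars. We use linear forests supplied by Theorem~\ref{thm:NW}, which is what gives the sharp condition (H2). As in \cite{GHH}, the algorithm searches for a small certificate by color-coding \cite{AYZ}.

\section{Lower bounds}\label{sec:lb}

The first construction below is of the kind used in \cite{ABH}. The second is a version of the space barrier in \cite{BMMM}.

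\begin{proof}[Proof of Proposition~\ref{prop:lb}]
(1) Take two disjoint cliques, as equal as possible, on a total of $n-(r-2)a$ vertices. Let $G$ be the join of this graph and $r-2$ independent sets of size $a$. Then $\alpha(G)=a$ and $D(G)\le(n-(r-2)a)/2+2$. In a copy of $C_n^{r-1}$, any $r$ consecutive vertices would include at least two vertices of one of the cliques and none of the other. Advancing by one position cannot change which clique this is. So one clique would never be visited.

(2) Let $m=n/r$. By Kim's theorem \cite{Kim} there is a triangle-free graph $T$ on $2c-1$ vertices with $\alpha(T)=O(\sqrt{c\log c})$. Add isolated vertices to $T$ to obtain a graph on a set $A$ of $m+c$ vertices, and let $G$ be its join with a clique on $n-m-c$ vertices. Then $\delta(G)$ and $\alpha(G)$ are as stated. A copy of $C_n^{r-1}$ would contain a $K_r$-factor. Each of its $m$ cliques has at most two vertices in $A$, so at least $c$ of them contain an edge of $T$. But $T$ has only $2c-1$ vertices.

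(3) Add $q$ new components to $J$, of which $q-1$ are single vertices and the last is a single vertex or a single edge. Let $J'$ be the join of the result with an independent set of size $q+1$. Choose the last component so that $J'$ has even order $2m$. Then $J'$ is Hamiltonian if and only if $J$ has a Hamilton path, and $\delta(J')\ge q+1\ge m-p/2$.

Let $G$ be the join of $J'$ and $r-2$ independent sets of size $m$. In a copy of $C_n^{r-1}$, each of these sets must occupy one residue class of positions modulo $r$. The other two classes then carry a Hamilton cycle of $J'$. Conversely, any Hamilton cycle of $J'$ can be laid out in this way.
\end{proof}

\section{The non-extreme case}\label{sec:nonext}

Call a graph $H$ on $N$ vertices \emph{$(t,\gamma,\eps)$-good} if $\delta(H)\ge(1-1/t-\eps)N$ and $H$ is not $(t,\gamma)$-extremal. If $\eps\le\gamma/2$, then deleting at most $\eps N$ vertices from such a graph leaves a $(t,\gamma/2,2\eps)$-good graph. The next lemma is proved in Section~\ref{sec:lemmas1}.

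\begin{lemma}\label{lem:good}
Let $t\ge2$ and $\gamma>0$. For every sufficiently small $\eps>0$ there is an $L$ such that every $(t,\gamma,\eps)$-good graph $H$ of sufficiently large order $N$ has the following properties.
\begin{enumerate}
\item Every set of at least $(1-1/t-\eps)N$ vertices contains a $K_t(5)$.
\item Let $X,Y$ be disjoint $t$-chains of order at most $t$. For each residue $\rho$ there is a sequence $Z$ with $t\le|Z|\le L$ and $|Z|\equiv\rho\pmod t$ such that $XZY$ is a $t$-chain.
\item If $\mu>0$ and $N$ is large in terms of $\mu$, then $V(H)$ can be partitioned into at most $\mu N$ $t$-chains.
\end{enumerate}
\end{lemma}

We call a sequence $Z$ as in (2) a \emph{connector} for $(X,Y)$.

\subsection{Proof of Theorem~\ref{thm:nonext}}

Choose $\eps\le\gamma/2$ and $L\ge3t$ so that Lemma~\ref{lem:good} applies to $(t,\gamma/2,2\eps)$-good graphs. Let $H$ be large and $(t,\gamma,\eps)$-good. Then the lemma remains available after any $\eps N$ vertices are deleted. Let $X,Y$ be disjoint $t$-cliques. Part (2) gives the required short chains, of order at most $L+2t$. It remains to find a spanning one.

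\paragraph{Step 1: Choosing a reservoir.}
Each pair of disjoint chains of order at most $t$ has $\lfloor\eps N/L\rfloor$ disjoint connectors, found greedily. Put each vertex outside $X\cup Y$ into a set $W$ independently with probability $p=\eps/(10L)$, and let $\nu=p^L\eps/(2L)$. By the Chernoff bound we may fix $W$ so that $|W|\le2pN$ and every such pair has at least $\nu N$ disjoint connectors inside $W$.

\paragraph{Step 2: Building an absorbing chain.}
By part (1), choose for each $w\in W$ a $t$-chain $P_w\subseteq\Gamma(w)$ of order $2t$, so that these chains are disjoint and avoid $W\cup X\cup Y$. By part (2), join $X$ and all the $P_w$ into one chain $P$ that begins with $X$ and avoids $W\cup Y$. Both operations are possible because at most $2t+|W|(1+2t+L)<\eps N$ vertices ever have to be avoided.

\paragraph{Step 3: Completing the chain.}
By part (3), partition $H-(P\cup W\cup Y)$ into at most $\nu N/(2L)$ chains. Append them to $P$ one at a time, and finally append $Y$, each time through an unused connector inside $W$. Such a connector exists because at most $\nu N/2$ vertices of $W$ have been used before. Last, insert every unused $w\in W$ into the middle of $P_w$. \qed

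\subsection{Proofs of Lemmas}\label{sec:lemmas1}

We first prove a statement that will be applied to a reduced graph. A \emph{$t$-walk} is defined like a $t$-chain, except that vertices may repeat.

\begin{lemma}\label{lem:reduced}
Let $t\ge2$ and $0<\gamma\le1/t$, and let $\eps>0$ be sufficiently small. Let $R$ be a graph on $k\ge1/\eps$ vertices with $D(R)\le(1/t+3\eps)k$ and $\alpha(R)\le(1/t-\gamma/2)k$. If $t=2$, assume that $R$ is connected.
\begin{enumerate}
\item There are nonnegative weights on the copies of $K_t$ in $R$ with total $1$ at every vertex.
\item Any two $t$-cliques of $R$ are joined by a $t$-walk whose order is at least $2t$ and has any prescribed residue modulo $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=D(R)$.

(1) Suppose not. By Farkas' lemma there are vertex weights $w_1\le\dots\le w_k$ with negative sum such that every $K_t$ has nonnegative weight. Let $f(x)=w_{\lceil xk\rceil}$ for $0<x\le1$. Put $\sigma=4t\eps$, $\tau=\gamma/4$, $a_0=w_1$ and
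\[
a_j=f(j/t+\sigma),\qquad b_j=f(j/t-\tau)\qquad(1\le j\le t-1).
\]
Any $j\le t-1$ vertices have a common neighbor among the first $jD+1$ vertices, and so one of weight at most $a_j$. Building a $K_t$ greedily shows that $a:=a_0+\dots+a_{t-1}\ge0$.

Any $j-1$ vertices have at least $(1/t-\tau-3t\eps)k>\alpha(R)$ common neighbors of weight at most $b_j$, and two of these are adjacent. Using such a pair as the $j$th and $(j+1)$th vertices of the greedy clique gives $a-a_{j-1}-a_j+2b_j\ge0$. That is, $a_j-b_j\le a+b_j-a_{j-1}$.

On each interval $(j/t-\tau,j/t+\sigma)$ we have $f\ge b_j\ge a_{j-1}$. Elsewhere $f$ is at least the step function that equals $a_{j-1}$ on $((j-1)/t,j/t]$ for $1\le j\le t$. Therefore
\begin{align*}
\int_0^1f&\ge\frac at+\sum_{j=1}^{t-1}\bigl(\tau(b_j-a_{j-1})-\sigma(a_j-b_j)\bigr)\\
&\ge\Bigl(\frac1t-t\sigma\Bigr)a+(\tau-\sigma)\sum_{j=1}^{t-1}(b_j-a_{j-1})\ge0,
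\end{align*}
a contradiction.

(2) Any $t-1$ vertices have at least $u:=k-(t-1)D>\alpha(R)$ common neighbors. So every clique of order less than $t$ lies in a $K_{t+1}$. Consider the equivalence relation $\sim$ on copies of $K_t$ generated by sharing $t-1$ vertices. Call a clique \emph{settled} if all copies of $K_t$ containing it are equivalent. We show by downward induction that every clique $S$ with $0\le|S|\le t-1$ is settled.

This is clear for $|S|=t-1$. If $|S|\le t-2$ and $\Gamma(S)$ induces a connected graph, it follows from the induction hypothesis by moving along paths in $\Gamma(S)$. For $|S|\le t-3$ this graph is connected, since any two of its vertices have a common neighbor in it. So we may assume that $|S|=t-2\ge1$ and $\Gamma(S)$ is disconnected. Note that for any clique of order $t-2$, every component of its common neighborhood has more than $u$ vertices.

Let $x_1,x_2$ lie in different components of $\Gamma(S)$, and let $y_i$ be a neighbor of $x_i$ in $\Gamma(S)$. Obtain $S'$ by deleting one vertex from $S$. Both $x_1$ and $y_1$ miss the whole component of $x_2$. So $y_1$ misses at most $D-u\le3t\eps k<u$ vertices of $\Gamma(S'+x_1)$. As $y_1$ lies in this set, the set is connected, and $S'+x_1$ is settled. Likewise $S'+x_2$ is settled. Choose an edge $vw$ in $\Gamma(S'+x_1+x_2)$. Then
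\[
S+x_1+y_1\ \sim\ S'+x_1+v+w\ \sim\ S'+x_2+v+w\ \sim\ S+x_2+y_2.
\]
Since $x_1,x_2$ were arbitrary and $S+x_1$, $S+x_2$ are settled, so is $S$.

Taking $S=\emptyset$, all copies of $K_t$ are equivalent. If two $t$-cliques $X,X'$ differ in at most one position, then $XX'$ is a $t$-walk. Such moves lead from every $t$-clique into one fixed $K_{t+1}$, and they connect all ordered $t$-cliques inside it. Finally, if $X+z$ is this $K_{t+1}$, then replacing $X$ by $XzX$ raises the residue by one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
We may assume $\gamma\le1/t$.

(1) There are $\Omega(N^{t-2})$ ways to choose a clique of order $t-2$ greedily in the given set. Each has at least $(1/t-t\eps)N$ common neighbors in the set, and these span at least $\gamma N^2$ edges. So the set contains $\Omega(N^t)$ copies of $K_t$. By a theorem of Erd\H os \cite{Erd}, a large $t$-uniform hypergraph with $\Omega(N^t)$ edges contains a complete $t$-partite hypergraph with parts of size $5$.

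For (2) and (3), take $\xi$ much smaller than $\eps$ and apply the degree form of the regularity lemma \cite{KS}. It gives an exceptional set of at most $\xi N$ vertices and $k$ clusters of equal size $M$, where $k\ge1/\xi$ is bounded in terms of $\xi$. After the deletion of at most $(\eps+\xi)N$ edges at each vertex, the clusters are independent and every pair of them is $\xi$-regular with density $0$ or at least $\eps$. Let $R$ be the graph of the pairs of positive density. Then $D(R)\le(1/t+3\eps)k$. An independent set of $(1/t-\gamma/2)k$ clusters would make $H$ $(t,\gamma)$-extremal, and for $t=2$ so would two components of $R$. Hence Lemma~\ref{lem:reduced} applies. We also use the usual greedy embedding.

\begin{itemize}
\item[(E)] Suppose $\xi$ is small in terms of $t,\eps,\beta$. Given a $t$-walk in $R$ of bounded order and, for each $i$, a set $S_i$ of at least $\beta M$ vertices in its $i$th cluster, there is a $t$-chain $z_1z_2\dots$ with $z_i\in S_i$ for all $i$.
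\end{itemize}
Indeed, choose each $z_i$ adjacent to at least an $\eps/2$ fraction of the current candidates for each of the next $t-1$ positions. Candidate sets keep size at least $\beta(\eps/2)^{t-1}M$, and regularity rules out at most $t\xi M$ choices at each step.

(2) Choose clusters $V_1,\dots,V_t$ in turn. We require that $V_j$ is adjacent in $R$ to the earlier ones, and contains at least $M/(2t)$ common neighbors of the last $t-j$ vertices of $X$ (of all of $X$, if it is shorter). The exceptional set, the forbidden clusters and the vertices missed by those vertices of $X$ account for at most $\xi N+(t-1)(1/t+3\eps)N\le(1-1/(2t))N$ vertices. So $V_j$ exists by averaging. Do the same for the reverse of $Y$. Join the two $t$-cliques of $R$ by a shortest walk as in Lemma~\ref{lem:reduced}(2); its order is bounded in terms of $k$ and $t$. Now apply (E) with $\beta=1/(3t)$, using these common neighborhoods at the two ends and avoiding $X\cup Y$.

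(3) Assume $\mu<1$, take $\xi$ small also in terms of $\mu$, and let $\ell=\lceil2/\mu\rceil$. Let $\omega$ be the weighting from Lemma~\ref{lem:reduced}(1). For each copy $Q$ of $K_t$ in $R$, remove $\lfloor(1-\mu/4)\omega(Q)M/\ell\rfloor$ disjoint chains, each with $\ell$ vertices in every cluster of $Q$. Every cluster keeps at least $\mu M/4$ unused vertices, so (E) provides these chains. There are at most $\mu N/2$ of them. At most $(\mu/4+\xi)N+O(1)\le\mu N/2$ vertices remain, and we regard them as chains of order one.
\end{proof}

\section{The extreme case}\label{sec:ext}

Suppose that Theorem~\ref{thm:link} fails for some $r$. For each $k$, take a counterexample $G$ with $\eps=1/k$ and $C=L=k$. In this section, asymptotic notation refers to $k\to\infty$ and is uniform over vertices, \emph{bounded} means bounded independently of $k$, and we pass to subsequences freely. Write $m=n/r$, $D=D(G)$ and $\alpha=\alpha(G)$. Then $n\to\infty$ and
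\begin{equation}\label{eq:lim}
D\le m+o(n),\qquad 2m-D-\alpha\to\infty,\qquad m-\alpha\to\infty.
\end{equation}
Unless stated otherwise, a chain is an $r$-chain.

\medskip\noindent\textbf{Outline of the proof.}
We show that $G$ is $(r,L_1)$-linked for a bounded $L_1$, which is a contradiction. Part~1 divides $G$ into sparse classes and a remainder to which Theorem~\ref{thm:nonext} applies, possibly after it is split in two. Part~2 constructs the short chains. Part~3 covers the atypical vertices, corrects the sizes of the classes and finds the spanning chain. The two lemmas stated in Part~3 are proved in Section~\ref{sec:lemmas2}.

\medskip
The following terms will be used here and in Section~\ref{sec:alg}.

\begin{definition}
Let $r=s+t$ with $t\ge1$. Let $A_1,\dots,A_s,B$ be disjoint vertex sets, called \emph{classes}, and let $B$ be partitioned into one or two \emph{sides}. An $r$-clique is \textbf{regular} if it has one vertex in each $A_i$ and its other $t$ vertices on one side. Its \textbf{pattern} is the sequence of the classes of its vertices. It is \textbf{standard} if its pattern is $(A_1,\dots,A_s,B,\dots,B)$.
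\end{definition}

We view a sequence of order $r\ell$ as $\ell$ consecutive \emph{rounds} of $r$ positions. The $i$th positions of the rounds form \emph{track} $i$. Two positions on one track have distance at least $r$. Two positions in the union of two tracks have distance less than $r$ exactly when they are consecutive in that union.

\subsection{Part 1: The structure of $G$}

\paragraph{Step 1: Finding the classes.}
Let $s\in\{0,\dots,r-1\}$ be maximal such that, along a subsequence, there are disjoint sets $A_1,\dots,A_s$, each of size $m+o(n)$ and spanning $o(n^2)$ edges. Let $t=r-s$, and let $B$ consist of the other $tm+o(n)$ vertices. By \eqref{eq:lim}, only $o(n^2)$ edges are missing between $A_i$ and its complement. Also $\delta(G[B])\ge|B|-D\ge(1-1/t-o(1))|B|$.

If $t\ge2$, the maximality of $s$ leaves two possibilities. In the first, $G[B]$ is not $(t,\gamma)$-extremal, for some fixed $\gamma>0$. In the second, $t=2$ and, along a subsequence, $B$ contains disjoint sets $B_1,B_2$ of size $m+o(n)$ with $o(n^2)$ edges between them. We call this the \emph{split case} and take $B_1,B_2$ as the sides. In all other cases $B_1=B$ is the only side.

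By Markov's inequality we may move $o(n)$ vertices into an exceptional set $V_0$ so that the sides partition $B$ and (P1) below holds. Vertices outside $V_0$ are \emph{typical}.
\begin{enumerate}[label=(P\arabic*)]
\item A typical vertex misses $o(n)$ vertices outside its class. For $i\le s$, a vertex of $A_i$ has $o(n)$ neighbors in $A_i$. In the split case, a vertex of $B$ has $o(n)$ neighbors on the other side and misses $o(n)$ vertices of its own.
\item Any $t-1$ vertices of a side have at least $m-o(n)$ common neighbors on that side.
\item For some bounded $L_0\ge2t$, each side remains $(t,L_0)$-linked after the deletion of any $o(n)$ vertices.
\end{enumerate}
Property (P2) follows from \eqref{eq:lim}, or from (P1) in the split case. Property (P3) is trivial for $t=1$ and otherwise follows from Theorem~\ref{thm:nonext}. In the split case that theorem applies because the sides are almost complete.

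\paragraph{Step 2: Classifying the vertices.}
Write $A_{s+1}=\dots=A_r=B$. Call an index $i\in[r]$ \emph{rigid} if $i\le s$ or $t=1$; then $|A_i|=m+o(n)$. Let $\eta=1/(100r^2)$. For rigid $i$ put
\[
U_i=A_i\cup\{v\in V_0:|\Gamma(v)\cap A_i|<\eta n\}.
\]
These sets are disjoint by \eqref{eq:lim}. Let $F$ be the set of vertices in none of them, and note that $B\subseteq F$ if $t\ge2$. A \emph{frame} on a side is a $K_r(5)$ with parts $T_i\subseteq A_i$ such that $T_{s+1},\dots,T_r$ lie on that side.
\begin{enumerate}[label=(P\arabic*),start=4]
\item A vertex of $U_i$ misses at most $2\eta n$ vertices outside $A_i$.
\item For each $v\in F$ there is a side on which $\Gamma(v)$ contains a frame avoiding any given $o(n)$ vertices. If $v\in B$, we may take the side of $v$.
\end{enumerate}
Property (P4) follows from \eqref{eq:lim} and (P1). For (P5), first find a $K_t(5)$ in $\Gamma(v)$ on one side. If $t=1$, then $v$ has at least $\eta n$ neighbors in $B$. In the split case, $v$ has at least $m/2-o(n)$ neighbors in one of the almost complete sides. Otherwise use Lemma~\ref{lem:good}(1). Since $v$ has at least $\eta n$ neighbors in each of $A_1,\dots,A_s$, the remaining parts can be added greedily by (P1).

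\subsection{Part 2: Short chains}

We prove the following for some bounded $L_1$.
\begin{itemize}
\item[($*$)] Any two disjoint $r$-cliques $X,Y$ are joined by a chain of order at most $L_1$ with any prescribed residue modulo $r$. Its other vertices can be chosen outside any given bounded set.
\end{itemize}
In each step below, new vertices are chosen outside the given set and outside the bounded set of vertices already used.

\paragraph{Step 1: Reaching a regular clique.}
Any $r-1$ vertices have at least $m-o(n)$ common neighbors, so we can extend $X$ by $r$ typical vertices. Once a new vertex lies in some $A_i$ with $i\le s$, only $o(n)$ later candidates lie in $A_i$, and we avoid them. In the split case we likewise avoid one side once a new vertex lies on the other. So the last $r$ vertices are typical, include at most one vertex from each of $A_1,\dots,A_s$, and meet at most one side.

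While some $A_i$ with $i\le s$ is absent from the last $r$ vertices, consider the earliest of those vertices. If it lies in $B$, append a vertex of an absent class. Otherwise append a vertex of its own class. This is possible by (P1), and it preserves the three properties above. The process stops within $r$ steps, since otherwise the last $r$ vertices would lie in distinct classes among $A_1,\dots,A_s$. The chain now ends in a regular clique.

\paragraph{Step 2: Joining regular cliques.}
Let $X',Y'$ be disjoint regular cliques with the same pattern and side. By (P1) and (P2), extend the $t$-chain $X'\cap B$ by $t$ vertices of that side which are adjacent to all of $X'\setminus B$. Extend $Y'\cap B$ backwards in the same way. By (P3), join the two extensions by a $t$-chain whose order is bounded and divisible by $t$. Write the resulting $t$-chain into the $B$-positions of rounds with the pattern of $X'$, the first round being $X'$ and the last $Y'$. Fill the other positions greedily by (P1). This gives a chain from $X'$ to $Y'$ whose order is bounded and divisible by $r$.

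\paragraph{Step 3: Changing the pattern and the residue.}
We claim that there is an index $h$ with the following property. On each side, and avoiding any bounded set, there are a frame and an edge $uv$ such that $u$ and $v$ are adjacent to all of $T_i$ for every $i\ne h$.

If $t\ge2$, or if $|F|\ge m-\alpha$, let $h=r$. Take $v\in F$ (on the given side, if $t\ge2$), take a frame from (P5), and take $u\in T_r$. Otherwise $t=1$, and some $U_h$ has size at least $m-|F|/r\ge\alpha+(m-\alpha)/2$. By \eqref{eq:lim} it contains an edge $uv$ outside any bounded set. The frame is then found greedily by (P1) and (P4).

Assign the parts of the frame to the $r$ tracks in any order, and let $g\ne h$. Let $x$ and $y$ stand for distinct vertices of $T_h\setminus\{u,v\}$ and $T_g$, respectively. On the union of the tracks of $T_h$ and $T_g$ write
\[
x\,y\,u\,v\,y\,x\qquad\text{or}\qquad y\,x\,y\,u\,v\,y\,x\,y,
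\]
according to whether the track of $T_h$ or that of $T_g$ comes first. Fill the other tracks from their parts. This is a chain with regular ends, in which $T_h$ and $T_g$ have exchanged places. Exchanges with one distinguished element generate the symmetric group. So at most $r!$ such chains lead from any pattern to any other on the same side.

Also, take three rounds from the frame and replace the middle vertex of $T_h$ by $uv$. This gives a chain of order $3r+1$ whose ends are regular and share any given pattern.

\paragraph{Step 4: Changing sides.}
Suppose we are in the split case, so $s=r-2$. For $j=1,2$, let $Q_j\supseteq B_j$ be the set of vertices with fewer than $\eta n$ neighbors in $B_{3-j}$. By \eqref{eq:lim}, such a vertex misses at most $2\eta n$ vertices outside $B_{3-j}$, and the sets $U_1,\dots,U_s,Q_1,Q_2$ are disjoint. By (H3), outside any bounded set there is an edge inside some $U_i$, an edge between $Q_1$ and $Q_2$, or a vertex in none of these sets.

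Let $a_j$, $b$ and $b'$ stand for distinct vertices of $A_j$, $B_1$ and $B_2$. If $uv$ is an edge in $U_i$, then (P1) and (P4) give, greedily, a chain
\[
a_1\dots a_s\,b\,b\ \ a_1\dots a_{i-1}\,u\,v\,a_{i+1}\dots a_s\ \ b'\,b'\,a_1\dots a_s.
\]
Here every $b$ is at distance at least $r$ from every $b'$. The only two vertices of a single $U_j$ at distance less than $r$ are $u$ and $v$.

In the second case let $uv$ be the edge, with $u\in Q_1$. In the third let $v$ be the vertex, and let $u\in B_1$ be a neighbor of $v$. In both cases $u$ has at least $\eta n$ neighbors in $B_1$, $v$ has at least $\eta n$ neighbors in $B_2$, and they have at least $\eta n/2$ common neighbors in each of $A_1,\dots,A_s$. So (P1) gives a chain
\[
a_1\dots a_s\,b\,b\ \ a_1\dots a_s\,u\,v\ \ a_1\dots a_s\,b'\,b'.
\]
In every case we have a bounded chain whose ends are regular cliques on different sides.

\paragraph{Step 5: Completing the chain.}
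Extend $X$ forwards and $Y$ backwards by Step~1. If the two regular ends lie on different sides, put a chain from Step~4 between them, reversed if necessary. Insert chains from Step~3 so that consecutive ends have equal patterns and the total order has the required residue. Join consecutive ends by Step~2, which does not change the residue. This proves ($*$).

\subsection{Part 3: Spanning chains}

Fix disjoint $r$-cliques $X,Y$. Standard cliques can be found greedily on each side by (P1) and (P2).

\paragraph{Step 1: Preparing the ends.}
We choose the following disjoint bounded chains, using ($*$) for the last three.
\begin{itemize}
\item In the split case, a chain $P^*$ consisting of two standard cliques on $B_1$ with one further vertex of $B_1$ between them. It exists by (P1).
\item In the split case, a chain $P_{12}$ from a standard clique on $B_1$ to one on $B_2$.
\item A chain $P_Y$ from a standard clique to $Y$. This clique is on $B_2$ in the split case.
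\item A chain $P_X$ from $X$ to a standard clique on $B_1$.
\end{itemize}
Choose the residue of $P_X$ so that the set $V'$ of uncovered vertices has size $rN$ for an integer $N$. Then $N=m-O(1)$.

\paragraph{Step 2: Assigning vertices to tracks.}
Start with $V_i=U_i\cap V'$ for rigid $i$, and with $V_i=\emptyset$ for the other $i\in[r]$. Add the vertices of $F\cap V'$ one at a time, each to a set that currently has fewer than $N$ vertices. This partitions $V'$.

If $e_i:=|V_i|-N$ is positive, then $i$ is rigid, $V_i\subseteq U_i$ and $e_i=o(n)$. Since $\sum_ie_i=0$, there are integers $e_{ij}\ge0$, indexed by the pairs with $e_i>0>e_j$, such that $\sum_je_{ij}=e_i$ and $\sum_ie_{ij}=-e_j$. We shall move $e_{ij}$ vertices of $V_i$ to track $j$. The next lemma supplies the edges that this requires. A \emph{linear forest} is a disjoint union of paths.

\begin{lemma}\label{lem:forest}
Let $H$ be a graph on $N$ vertices, and let $f\ge0$ be an integer with $f\le N/2-1$ and $f\le N-\alpha(H)+\delta(H)$. Then $H$ contains a linear forest with $f$ edges.
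\end{lemma}

If $e_i>0$, then $\delta(G[V_i])\ge|V_i|-D$, so \eqref{eq:lim} gives
\[
|V_i|-\alpha(G[V_i])+\delta(G[V_i])\ge2e_i+2N-D-\alpha\ge2e_i+r.
\]
Hence $G[V_i]$ contains a linear forest with $2e_i+r$ edges. List its edges path by path, in order. Cut the list into blocks of $2e_{ij}$ edges, skipping one edge between consecutive blocks. This gives vertex-disjoint linear forests $\Phi_{ij}$ in $V_i$ with exactly $2e_{ij}$ edges and no isolated vertices.

Call a vertex of $F\cap V'$ \emph{special} if it lies in $V_0$ or in a set $V_i$ with $i$ rigid. There are $o(n)$ special vertices. Every other vertex of $V_i$ lies in $U_i$ if $i$ is rigid, and in $B$ otherwise. We reserve the forests and the special vertices. All further vertices used in Steps 3 and 4 will be unused, unreserved, typical vertices of $V'$, and there will be $o(n)$ of them.

\paragraph{Step 3: Correcting the sizes.}
Let $e=e_{ij}>0$, and let $R_1,\dots,R_p$ be the paths of $\Phi_{ij}$. They have $2e+p$ vertices in total, and $p\le2e$. Let $a_h$ denote a blank that is to be filled from $A_h$. If $i<j$, write
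\[
a_i\,a_j\,R_1\,a_j\,R_2\,a_j\cdots R_p\,a_j\,a_i\,a_j
\]
on the union of tracks $i$ and $j$. If $j<i$, write the reverse. This occupies $\ell=e+p+2$ rounds. Put blanks $a_h$ on every other track $h$. The first and last rounds have the standard pattern.

Fill the blanks from left to right, using only $B_1$ for those of class $B$. If $h$ is rigid, then no other $a_h$ and no vertex of $U_h$ is at distance less than $r$ from a blank $a_h$. If $t\ge2$, then any $r$ consecutive positions include at most $t$ blanks of class $B$. So by (P1), (P2) and (P4), each blank has at least $m-4r\eta n-o(n)$ candidates.

Two forest vertices at distance less than $r$ are consecutive on their path. Hence we obtain a chain with standard ends. Compared with $\ell$ standard rounds, it uses $e$ more vertices of $U_i$ and $e$ fewer of $A_j$. We do this for every $e_{ij}>0$.

\paragraph{Step 4: Covering the special vertices.}
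For each special $v\in V_i$, take three standard rounds from a frame in $\Gamma(v)$, using (P5). Replace the $i$th vertex of the middle round by $v$.

By the choice of the $e_{ij}$, there is now an integer $N'=m-o(n)$ such that each of $V_1,\dots,V_s$ has exactly $N'$ uncovered vertices, and $V_{s+1}\cup\dots\cup V_r$ has exactly $tN'$.

In the split case the numbers of uncovered vertices on the two sides have the same parity. If both are odd, discard $P^*$ and choose a chain of the same form on $B_2$ instead. This frees five vertices of $B_1$ and covers five of $B_2$, while the count in each class stays the same. So we may assume that both numbers are even.

\paragraph{Step 5: Completing the chain.}
We finish with the next lemma, which is used again in Section~\ref{sec:alg}.

\begin{lemma}\label{lem:complete}
Let $r=s+t$, $t\ge1$, $L\ge2t$ and $qL\le N/10$. Consider a graph whose vertex set is partitioned into classes $A_1,\dots,A_s$ of size $N$ and $B$ of size $tN$, where $B$ has one or two sides, each of size divisible by $t$. Suppose that
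\begin{enumerate}
\item every vertex misses at most $N/(4r)$ vertices outside its class;
\item any $t-1$ vertices of a side have at least $N/2$ common neighbors on that side;
\item each side remains $(t,L)$-linked after the deletion of any set of at most $2qL$ vertices.
\end{enumerate}
Let $X_1,Y_1,\dots,X_q,Y_q$ be disjoint regular cliques such that $X_j$ and $Y_j$ have the same pattern and side, and every side occurs. Then the vertex set can be partitioned into $q$ $r$-chains, the $j$th of which goes from $X_j$ to $Y_j$.
\end{lemma}

List our $o(n)$ chains in the following order: $P_X$, those with both ends on $B_1$, then (in the split case) $P_{12}$ and those with both ends on $B_2$, and finally $P_Y$. Let $X_j$ be the last clique of the $j$th chain and $Y_j$ the first clique of the next.

Apply Lemma~\ref{lem:complete} with $L=L_0$ to the graph induced by these standard cliques and the uncovered vertices. For $i\le s$ its $i$th class consists of its vertices in $U_i$, and the remaining vertices form the last class. Step~4 gives the required sizes. Condition (1) follows from (P1) and (P4), and conditions (2) and (3) from (P2) and (P3). (For $t=1$ the last two conditions are trivial.) The new chains overlap the old ones in whole $r$-cliques, so together they form a spanning chain from $X$ to $Y$. This proves Theorem~\ref{thm:link}. \qed

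\subsection{Proofs of Lemmas}\label{sec:lemmas2}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Let $p=N-f\ge N/2+1$, and let $H^+$ be the join of $H$ and $K_p$. Then $H^+$ is $2$-connected. It satisfies $\delta(H^+)\ge p\ge(N+p+2)/3$ and $\delta(H^+)=\delta(H)+p\ge\alpha(H)=\alpha(H^+)$. By Theorem~\ref{thm:NW} it has a Hamilton cycle. Deleting $K_p$ leaves at most $p$ paths that cover $H$, and these have at least $N-p=f$ edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
For each $j$, choose $t$-cliques $X_j',Y_j'$ on the side of $X_j$ so that $(X_j\cap B)X_j'$ and $Y_j'(Y_j\cap B)$ are $t$-chains. We require that $X_j'$ is completely joined to $X_j\setminus B$, that $Y_j'$ is completely joined to $Y_j\setminus B$, and that all the cliques are disjoint. This can be done greedily: of the $N/2$ candidates given by (2), at most $N/4$ are excluded by (1), and at most $4qt\le N/5$ are already used.

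On each side, take the pairs $(X_j',Y_j')$ in turn and use (3) to join them by disjoint $t$-chains that avoid all the other cliques. For every pair but the last on that side, choose a chain whose order is at most $L$ and divisible by $t$. For the last pair, choose a chain covering the rest of the side; its order is then also divisible by $t$. At most $2qt+qL\le2qL$ vertices are avoided each time. Adding $X_j\cap B$ and $Y_j\cap B$, we obtain a partition of $B$ into $t$-chains $Q_j$ of order $t\ell_j$, with $\ell_j\ge4$ and $\sum_j\ell_j=N$.

For each $j$, lay out $\ell_j$ rounds with the pattern of $X_j$. Put $X_j$ in the first round, $Y_j$ in the last, and $Q_j$ in the $B$-positions. Filled positions at distance less than $r$ now hold adjacent vertices.

For $i=1,\dots,s$ in turn, we match the $N-2q$ unused vertices of $A_i$ to the $N-2q$ empty $A_i$-positions. A vertex is \emph{forbidden} at a position if it misses a vertex already placed at distance less than $r$. By (1), each position has at most $2(r-1)N/(4r)$ forbidden vertices. Each vertex is forbidden at no more than $2N/(4r)$ positions, since a filled position is at distance less than $r$ from at most two empty $A_i$-positions. These two bounds add up to $N/2\le N-2q$. So Hall's theorem gives a perfect matching with no forbidden pair.
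\end{proof}

\section{The algorithm}\label{sec:alg}

We now prove Theorem~\ref{thm:alg}. Fix $\eps$, $C$ and $L\ge2r$ for which Theorem~\ref{thm:link} holds with each of $2,\dots,r$ in place of $r$. Let $K_0=1$, and choose integers
\[
r,\ 1/\eps,\ C,\ L\ \ll\ K_1\ll\dots\ll K_r,
\]
each sufficiently large in terms of the preceding ones. If $n\le K_rc$, dynamic programming over vertex subsets solves the problem in time $2^nn^{O(1)}$. So assume $n>K_rc$, and let $m=n/r$. Let $Z_0$ be the set of vertices of degree less than $(1-1/r)n-c$. Every other vertex misses at most $m+c$ vertices.

\paragraph{Step 1: Finding the large independent sets.}
For $i=1,\dots,r-1$, and for as long as possible, choose an independent set $A_i$ of size at least $m-K_ic$ among the vertices outside $Z_0\cup A_1\cup\dots\cup A_{i-1}$. If such a set contains $v$, it lies within the at most $m+c$ remaining vertices missed by $v$. So it can be found by searching, for each $v$, for a vertex cover of size at most $(K_i+1)c$ in the graph they induce. Branching on edges does this in time $2^{O(c)}n^{O(1)}$.

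Suppose that $s$ sets are found. Let $t=r-s$, $A=A_1\cup\dots\cup A_s$ and $a=K_sc$. A vertex of $A_i$ misses at most $2a$ vertices outside $A_i$. Hence at most $10r^2a$ vertices outside $A$ miss more than $m/(5r)$ vertices of $A$. Add these to $Z_0$ to form $Z$, and let $B=V(G)\setminus(A\cup Z)$. If $t\ge2$, then
\begin{equation}\label{eq:alphaB}
\alpha(G[B])<m-K_{s+1}c.
\end{equation}

If $t=2$, test whether $G[B]$ can be disconnected by deleting at most $K_{s+1}c$ vertices. If so, we again speak of the \emph{split case}. We then move these vertices to $Z$, reset $a=K_{s+1}c$, and partition $B$ into two nonempty sides with no edge between them. In all other cases $B$ is the only side.

Below, the constant in $O(a)$ depends only on $r$ and $L$, and not on the $K_i$. Since $a\le K_{r-1}c$, any quantity $O(a)$ is an arbitrarily small fraction of $n$. We have $|Z|=O(a)$, $|A_i|=m+O(a)$ and $|B|=tm+O(a)$. In the split case each side has at most $m+c$ vertices. So each side has size $m+O(a)$, and each vertex of $B$ misses only $O(a)$ vertices of its own side.

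\paragraph{Step 2: Checking that the sides are linked.}
Let $H$ be obtained from a side by deleting $O(a)$ vertices. We claim that $H$ is $(t,L)$-linked. This is trivial for $t=1$. Otherwise we apply Theorem~\ref{thm:link} with $t$ in place of $r$.

In the split case $|V(H)|=m+O(a)$ and $\alpha(H)\le D(H)=O(a)$, so (H1), (H2) and \eqref{eq:H3} hold. In the other case $|V(H)|=tm+O(a)$ and $D(H)\le m+c$, which gives (H1). Since $K_{s+1}c$ is much larger than $a+C$, the bound \eqref{eq:alphaB} gives (H2), and also \eqref{eq:H3} if $t\ge3$. If $t=2$, then (H3) holds because $G[B]$ has no separator of size at most $K_{s+1}c$.

\paragraph{Step 3: Reducing to a small certificate.}
Let $b=4r^3(a+|Z|)=O(a)$. A \emph{skeleton} is a nonempty cyclic sequence $P_1,\dots,P_q$ of disjoint $r$-chains, each of order at least $2r$ and of total order at most $b$, with the following properties.
\begin{enumerate}[label=(S\arabic*)]
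\item The chains cover $Z$.
\item For each $j$, the last $r$ vertices $X_j$ of $P_j$ and the first $r$ vertices $Y_j$ of $P_{j+1}$ are regular cliques with the same pattern and side. Every side occurs.
\item For some integer $N$, exactly $N$ vertices of each $A_i$ and $tN$ vertices of $B$ are uncovered. The number of uncovered vertices on each side is divisible by $t$.
\end{enumerate}
We claim that $G$ contains $C_n^{r-1}$ if and only if it has a skeleton.

Given a skeleton, apply Lemma~\ref{lem:complete} to the graph induced by the cliques $X_j,Y_j$ and the uncovered vertices, with $N+2q=m+O(a)$ in place of $N$. Condition (1) holds because every vertex of $A\cup B$ misses at most $m/(5r)$ vertices in the other classes. Condition (2) holds because no vertex of $B$ misses more than $m+c$ vertices or, in the split case, more than $O(a)$ vertices of its side. Condition (3) is Step~2. The resulting chains, together with the $P_j$, form a $C_n^{r-1}$.

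Conversely, take a copy of $C_n^{r-1}$, and call any $r$ consecutive vertices a \emph{window}. As $A_i$ is independent, no window contains two of its vertices. So exactly $n-r|A_i|\le ra$ windows avoid $A_i$. At most $r|Z|$ windows meet $Z$. Every other window is a regular clique, so at most $r^2(a+|Z|)$ windows are not regular.

Mark all vertices within distance $r$ of the first vertex of a non-regular window, and all those within distance $r$ of one arbitrary vertex. The marked vertices include $Z$, and they form maximal arcs of order at least $2r+1$. A window that begins an arc, ends an arc or contains an unmarked vertex is regular. Extend each arc forwards by fewer than $r$ vertices, so that the gap following it has length divisible by $r$ (possibly zero). Call the resulting chains $P_1,\dots,P_q$. Their total order is at most $3r(r^2(a+|Z|)+1)\le b$.

All windows from $X_j$ to $Y_j$ are regular. When such a window advances by one position, the entering and leaving vertices therefore have the same class. In the split case the two windows also share a vertex of $B$, so they lie on the same side. Thus $X_j$, the gap and $Y_j$ divide into regular rounds with one pattern and one side. This gives (S3). It also gives (S2), because each side has more than $b$ vertices and so meets a gap.

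\paragraph{Step 4: Searching for a skeleton.}
Label each vertex by the set that contains it, among $Z$, $A_1,\dots,A_s$ and the sides. The \emph{type} of a sequence of disjoint chains is the word formed by their labels, with the start of each chain indicated. There are $2^{O(b)}$ types of length at most $b$. Whether a sequence of disjoint chains is a skeleton can be read from its type. So it remains to test whether a given type occurs in $G$.

By Alon, Yuster and Zwick \cite{AYZ}, one can construct in time $2^{O(b)}n^{O(1)}$ a family of colorings $V(G)\to[b]$ such that every set of at most $b$ vertices is colored injectively by one of them. For each coloring, scan the type from left to right. At each position, record the pairs consisting of the set of colors used and the last $r-1$ vertices, over all realizations of the current prefix with distinct colors. There are at most $2^bn^{r-1}$ such pairs, and they determine the pairs for the next position.

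Since $b=O(c)$, the total running time is $2^{O(c)}n^{O(1)}$. This proves Theorem~\ref{thm:alg}. \qed

\end{document}
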